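\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak g}\nc{\kg}{\mathfrak k}\nc{\pg}{\mathfrak p}\nc{\ngo}{\mathfrak n}
\nc{\lgo}{\mathfrak l}\nc{\cg}{\mathfrak c}\nc{\ug}{\mathfrak u}\nc{\zg}{\mathfrak z}
\nc{\sg}{\mathfrak s}\nc{\ag}{\mathfrak a}\nc{\rg}{\mathfrak r}
\nc{\hca}{\mathcal H}\nc{\RR}{\mathbb R}\nc{\la}{\langle}\nc{\ra}{\rangle}
\nc{\unm}{\tfrac12}\nc{\unc}{\tfrac14}
\nc{\Gl}{\mathrm{GL}}\nc{\Or}{\mathrm O}
\nc{\Ric}{\operatorname{Ric}}\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}
\nc{\tr}{\operatorname{tr}}\nc{\sym}{\operatorname{sym}}\nc{\diag}{\operatorname{Diag}}
\nc{\mb}{\bar\mu}\nc{\hb}{\bar h}\nc{\err}{O(e^{-\delta s})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
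\numberwithin{equation}{section}

\title{On the $\omega$-limit sets of the bracket flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question, raised by Lafuente and Lauret, of whether the bracket flow can be chaotic, that is, have an $\omega$-limit set with more than one point. We prove that if the reductive complement contains the nilradical, as is automatic for Lie groups, then every nonflat solution normalized by scalar curvature either converges to a single algebraic soliton or diverges to infinity, and we determine which case occurs. No change of frame is involved. We also show that chaos does exist outside this setting. The $\omega$-limit set can be a circle of flat Lie groups for the unnormalized flow and for the bracket norm normalization. For other reductive complements, it can be a torus of any dimension consisting of nonflat Einstein spaces.
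\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ricci flow of a homogeneous space can be followed by keeping the inner product fixed and letting the Lie bracket move. The resulting ODE, called the \emph{bracket flow} \cite{L13}, runs on a set $\hca_{q,n}$ of Lie brackets on a fixed vector space $\ggo=\kg\oplus\pg$. A limit of brackets carries more information than a limit of metrics. It records a transitive Lie algebra, together with its position relative to a frame which is parallel in time.

Lafuente and Lauret \cite{LL} proved that a homogeneous Ricci soliton is isometric to an algebraic soliton if and only if its normalized bracket flow is not \emph{chaotic}, meaning that the $\omega$-limit set is a single point. They left open whether any solution at all can be chaotic. The case of solitons was settled by Jablonski \cite{J}, who showed that they are all algebraic. For other initial data, convergence of the normalized flow is known for nilpotent Lie groups \cite{L11a}, and for unimodular Lie groups with an abelian normal subgroup of codimension one \cite{A}.

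Much more is known up to isometry. Blow-downs of immortal solutions subconverge to expanding solitons \cite{BL18}. The limit is unique on solvable Lie groups of real type \cite{BL19}, and Chen, Chen and Zhu \cite{CCZ} have recently obtained uniqueness in general. Blow-ups at a finite extinction time subconverge to products of a compact Einstein manifold and a flat factor \cite{B}; for the uniqueness of tangent flows of this form, see \cite{Li}. These results hold modulo diffeomorphisms or time-dependent orthogonal maps. They do not decide the question in \cite{LL}, which asks whether those maps can keep turning forever.

After some preliminaries in Section \ref{pre}, we study solutions with finite extinction time in Section \ref{fin} and immortal solutions in Section \ref{imm}. The outcome, Theorem \ref{main}, passes from solitons to arbitrary initial metrics:

\begin{quote}
If $\pg$ contains the nilradical, then every nonflat bracket flow solution, normalized by scalar curvature, either converges to an algebraic soliton or diverges to infinity. It converges if and only if the extinction time is finite or $(\ggo,\kg)$ is of real type.
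\end{quote}

Real type is an explicit algebraic condition (Definition \ref{real}). The hypothesis on $\pg$ holds for all left-invariant metrics, and for every homogeneous space if one takes the orthogonal complement of $\kg$ for the Killing form. It is not needed when the extinction time is finite. Under this hypothesis, all normalizations together produce at most one nonflat limit point up to scaling.

In Section \ref{ex} we show that neither the word `nonflat' nor the hypothesis on $\pg$ can be removed from the last sentence:

\begin{quote}
The bracket flow can be chaotic. The $\omega$-limit set is a circle of flat brackets for a norm-normalized solution in $\hca_{0,5}$ and for an unnormalized solution in $\hca_{0,10}$. It is a circle of presentations of real hyperbolic space for a scalar curvature normalized solution in $\hca_{1,5}$.
\end{quote}

Tori of any dimension also occur. The source of these examples is the skew-symmetric part of $\ad H$, where $H$ is the mean curvature vector, which can turn the frame through an infinite angle. The main point in the immortal case of Theorem \ref{main} is to prove that this rotation does not move the limit soliton. We rely there on the gauge and the Lyapunov function of B\"ohm and Lafuente \cite{BL18}, and on their solution of the Alekseevskii conjecture \cite{BL23}, but not on \cite{CCZ}. We do not treat backward limits, nor do we classify the flat $\omega$-limit sets.

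\section{Preliminaries}\label{pre}

\subsection{The bracket flow} (We refer to \cite{L13} and \cite[Section 2]{LL} for this material).
Fix $\ggo=\kg\oplus\pg$, with $\dim\kg=q$ and $\dim\pg=n$, and an inner product on $\pg$. A Lie bracket $\mu$ belongs to $\hca_{q,n}$ if the decomposition is reductive, $\kg$ acts faithfully on $\pg$ by skew-symmetric maps, and the connected subgroup $K_\mu$ of the simply connected group $G_\mu$ is closed. It then defines a simply connected homogeneous manifold $G_\mu/K_\mu$, with origin $o$.

The restriction of $\mu$ to $\kg\times\ggo$ never changes. We therefore identify $\mu$ with $\mu|_{\pg\times\pg}=\mu_\kg+\mu_\pg$, a vector in the space $W$ of $\kg$-equivariant maps $\Lambda^2\pg\to\ggo$. After fixing an invariant inner product on $\kg$, we set $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, where $\{e_i\}$ is an orthonormal basis of $\pg$. The groups $\Or^\kg(\pg)\subset\Gl^\kg(\pg)$ of maps commuting with $\ad\kg$, extended by the identity on $\kg$, act by $h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot)$. The derivative of this action is denoted by $\pi$. The bracket $h\cdot\mu$ represents the metric $\la h\cdot,h\cdot\ra$ on $G_\mu/K_\mu$, and \emph{rescaling} is defined by $c\cdot\mu:=(c^{-1}I)\cdot\mu$, $c>0$.

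The Ricci operator is
\begin{equation}\label{ric}
\Ric=\Ric^*-\sym(\ad_\pg H),\qquad \Ric^*=M-\unm B.
\end{equation}
Here $\la M,E\ra=\unc\la\pi(E)\mu_\pg,\mu_\pg\ra$, the operator $B$ represents the Killing form on $\pg$, $\la H,X\ra=\tr\ad X$, and $\sym$ is the symmetric part. These formulas make sense on all of $W$. The function $S:=-\tr\Ric^*$ satisfies
\begin{equation}\label{S}
S=\unc|\mu_\pg|^2+\unm\tr B,\qquad dS(\pi(E)\mu)=2\la\Ric^*,E\ra,
\end{equation}
and the scalar curvature is $R=-S-|H|^2$. If $E$ is a derivation of $\mu$ which preserves $\pg$ and vanishes on $\kg$, then
\begin{equation}\label{der}
\la\pi(E^t)\mu_\pg,\pi(A)\mu_\pg\ra=\la\mu_\pg,\pi([E,A])\mu_\pg\ra=4\la M,[E,A]\ra .
\end{equation}
If $X\in\pg$ commutes with $\kg$, then
\begin{equation}\label{XX}
\la\Ric^*X,X\ra=-|\sym(\ad_\pg X)|^2+\unc\sum\la\mu_\pg(e_i,e_j),X\ra^2.
\end{equation}
We call a Lie bracket \emph{flat} if $\Ric=0$; in $\hca_{q,n}$ this is the usual notion \cite{AK}. Taking $X=H$ in \eqref{XX}, for which the sum vanishes, we see that $\Ric^*=0$ implies flatness.

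The $r$-normalized bracket flow is
\begin{equation}\label{BF}
\mu'=-\pi(\Ric_\mu+rI)\mu .
\end{equation}
Its solution is $\mu=h\cdot\mu_0$, where $h'=-(\Ric_\mu+rI)h$, and $\la h\cdot,h\cdot\ra$ solves the corresponding normalized Ricci flow. Let $\nu(t)$, $t\in[0,T)$, denote the maximal unnormalized ($r=0$) solution. Every other solution is a rescaling of $\nu$. We shall use
\begin{equation}\label{norm}
\begin{array}{llll}
\mu(s)=(2T-2t)^{1/2}\cdot\nu(t),& s=-\unm\log(2T-2t),& r=-1,&\text{if }T<\infty,\\[2pt]
\mu(s)=(1+2t)^{1/2}\cdot\nu(t),& s=\unm\log(1+2t),& r=1,&\text{if }T=\infty.
\end{array}
\end{equation}
If $\mu(s)\to\lambda\in\hca_{q,n}$, then $\lambda$ is a fixed point. So $\Ric_\lambda+rI$ is a derivation and $\lambda$ is an algebraic soliton \cite[Proposition 4.1]{LL}.

\subsection{Changing the frame and the complement}\label{change}
Let $K(s)$ be skew-symmetric and put $\mb=\hb\cdot\mu_0$. If $\hb'=-(\Ric_{\mb}+rI+K)\hb$, then the solution to \eqref{BF} is $k\cdot\mb$, where $k$ is orthogonal and $k'=kK$. Suppose instead that
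\begin{equation}\label{mod}
\hb'=-(\Ric^*_{\mb}+rI+K)\hb,
\end{equation}
and that $\ad H$ preserves $\pg$. The solution is again $k\cdot\mb$, now with $k'=k\big(K-\ad H+\sym(\ad H)\big)$, since $\pi(\ad H)\mb=0$.

For a $\kg$-equivariant map $\theta:\pg\to\kg$, let $T_\theta\in\Gl(\ggo)$ be the identity on $\kg$ and $X\mapsto X+\theta X$ on $\pg$. The brackets $T_\theta\cdot\mu_0$ describe the same homogeneous space with all its possible reductive complements, and have the same Ricci operator. The solution starting at $T_\theta\cdot\mu_0$ is
\begin{equation}\label{theta}
T_{\theta(s)}\cdot\mu(s),\qquad \theta(s)=\theta h(s)^{-1},\qquad \theta'=\theta(\Ric_\mu+rI).
\end{equation}
The Killing form is negative definite on $\kg$, and we call the orthogonal complement of $\kg$ \emph{canonical}. It contains the nilradical and is preserved by $\ad H$. The map $\theta$ which makes the complement canonical depends continuously on the bracket.

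\subsection{A convergence criterion}
From now on, $C$, $\delta$ and $\epsilon$ are positive constants independent of $s$, which may change from line to line. We recall the inequality of {\L}ojasiewicz \cite{Lo}. If $f$ is real analytic, then on the part of a given compact set where $|f|$ is small we have $|f|^\alpha\le C|\nabla f|$, for some $\alpha\in(\unm,1)$.

\begin{lemma}\label{loj}
Suppose that $f(s)\to0$, $f'\le-C^{-1}z^2+Ce^{-\delta s}$ and $|f|^\alpha\le Cz$, where $z\geq 0$ and $\alpha\in(\unm,1)$. Then $\int_s^\infty z=O(s^{-\epsilon})$.
\end{lemma}

\begin{proof}
Put $f_1=f+C_1e^{-\delta s}$ with $C_1$ large, and $z_1=(z^2+e^{-\delta s})^{1/2}$. Then $f_1'\le-C^{-1}z_1^2$, so $f_1>0$, and $f_1^\alpha\le Cz_1$. Hence $z_1\le-C(f_1^{1-\alpha})'$ and $f_1'\le-C^{-1}f_1^{2\alpha}$, and the lemma follows by integration.
\end{proof}

\section{Solutions with finite extinction time}\label{fin}

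Assume that $T<\infty$. Let $\mu(s)=h(s)\cdot\mu_0$ be as in \eqref{norm}, and let $g_s$ be the corresponding metrics on $G/K=G_{\mu_0}/K_{\mu_0}$. The singularity is of Type I by \cite[Theorem 2.1]{B}, and together with \cite{N,EMT,PW} this gives the following.

\begin{theorem}\cite{B}\label{bohm}
Every sequence $(G/K,g_{s_j},o)$, $s_j\to\infty$, subconverges smoothly to a manifold finitely covered by $E\times\RR^{n-d}$, where $E$ is compact and simply connected, $\Ric_E=I$ and $d\geq2$.
\end{theorem}

In particular, the curvature of $g_s$ is bounded, $\nabla\Ric\to0$, and $\Ric_{\mu(s)}-P(s)\to0$ for a spectral projection $P(s)$ of constant rank $d$. Moreover $\Ric_\mu'\to0$, since this derivative is a universal curvature expression which vanishes on $E\times\RR^{n-d}$. Hence $P'\to0$.

We view $X\in\ggo$ as a Killing field, write $hX$ for $h$ applied to its $\pg$-component, and put $N_s(X)^2=|hX|^2+|(\nabla X)_o|^2_{g_s}$.

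\begin{lemma}\label{sub}
There is a subalgebra $\lgo\supset\kg$, with $\dim\lgo/\kg=d$, such that $|(I-P)hX|=o(|hX|)$ uniformly on $\lgo$. On any fixed complement $\cg$ of $\lgo$ we have, uniformly, $|PhX|=o(|hX|)$ and $N_s(X)\le C|hX|$.
\end{lemma}

\begin{proof}
We use the usual cone argument. For $x=hX$ we have $(Px)'=o(|x|)$ and $((I-P)x)'=(I-P)x+o(|x|)$. Let $\varrho=|(I-P)x|/|Px|$. For every $a>0$ the cone $\{\varrho>a\}$ is forward invariant at late times, and $\varrho\to\infty$ inside it. So either $\varrho\to0$ and $|x|=e^{o(s)}$, or $\varrho\to\infty$ and $(\log|x|)'\to1$.

Let $\lgo$ be the space of all $X$ with $|hX|\le e^{o(s)}$. By cone invariance, $\varrho\to0$ uniformly on any limit of the subspaces $h(s)^{-1}\operatorname{Im}P(s)$, while $\lgo$ meets $h(s)^{-1}\operatorname{Ker}P(s)$ trivially for large $s$. Thus $\dim\lgo/\kg=d$. By compactness, $\varrho\to\infty$ uniformly on the unit sphere of $\cg$.

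The time derivative of the connection is bounded by $C|\nabla\Ric|$, and a change of metric does not alter the norm of a skew-symmetric endomorphism to first order. Hence $|\nabla X|'\le C|hX|$. Integrating, we obtain $N_s(X)\le C|hX|$ on $\cg$ and $N_s(X)\le e^{o(s)}$ on $\lgo$. Since $|h[X,Y]|\le CN_s(X)N_s(Y)$, the space $\lgo$ is a subalgebra.
\end{proof}

Let $L\subset G$ be the connected subgroup with Lie algebra $\lgo$.

\begin{lemma}\label{cpt}
The space $L/K$ is compact with finite fundamental group, $\Ad(L)$ is relatively compact, and the metrics $g_s|_{L/K}$ stay in a compact set of invariant metrics. If $\cg$ is $\Ad(L)$-invariant, then $g_s|_\cg$ is uniformly equivalent to an $\Ad(L)$-invariant inner product depending on $s$.
\end{lemma}

\begin{proof}
All bounds may be checked along subsequences as in Theorem \ref{bohm}. The translates of $L\cdot o$ form a $G$-invariant foliation. By Lemma \ref{sub} and homogeneity, its pull-back to $E\times B$, for a fixed ball $B\subset\RR^{n-d}$, has tangent spaces uniformly converging to $TE$. So paths of bounded length in $E$, and homotopies through such paths, lift to the leaf through the origin. As $E$ is compact and simply connected, this leaf is a graph over $E$, and it covers $L/K$. Thus $L/K$ is compact with finite fundamental group, its diameter is at most $C$, and its volume is at least $C^{-1}$.

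Since $\Ad(K)$ is relatively compact, so is $\Ad(L)$, and $\lgo$ is a compact Lie algebra. Also $\lgo=[\lgo,\lgo]+\kg$, for otherwise $L/K$ would carry a nonzero closed invariant $1$-form, which cannot be exact.

The diameter and curvature bounds and the Jacobi equation give $N_s(\Ad(x)X)\le CN_s(X)$ for $x\in L$. By averaging, $N_s^2$ is uniformly equivalent to an $\Ad(L)$-invariant inner product on $\ggo$. With Lemma \ref{sub}, this proves the assertion on $\cg$. It also shows that on each simple ideal $\lgo_i\subset\lgo$, $N_s^2$ is uniformly equivalent to $c_i(s)$ times a fixed inner product.

Suppose that $c_i\to\infty$ along a sequence. The fields $c_i^{-1/2}X$, $X\in\lgo_i$, then subconverge to Killing fields $\phi(X)$ of the limit manifold. The map $\phi$ is injective and its image is abelian. The group generated by these fields moves the origin a distance at most $C$, so its closure is a torus. Each $x\in L$ subconverges to an isometry taking $\phi(X)$ to $\phi(\Ad(x)X)$, and this isometry induces an automorphism of the torus. But a torus has only countably many automorphisms, while $\Ad(L)|_{\lgo_i}$ is uncountable.

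Hence each $c_i$ is bounded, and $g_s$ is bounded above on $\lgo/\kg$. The volume bound gives the bound from below.
\end{proof}

\begin{theorem}\label{finite}
If $T<\infty$, then for any reductive complement $\mu(s)$ converges to an algebraic soliton in $\hca_{q,n}$, isometric to the product of a compact Einstein manifold with $\Ric=I$ and a Euclidean space.
\end{theorem}

\begin{proof}
We first take $\pg=\pg_1\oplus\cg$, where $\lgo=\kg\oplus\pg_1$ and $\cg$ is $\Ad(L)$-invariant. At the price of having $h(0)\ne I$, we assume that the fixed inner product makes $\pg_1\perp\cg$ and is $\Ad(L)$-invariant on $\cg$. Apply Section \ref{change} with $K=\Ric_{21}-\Ric_{12}$, in block notation. Then $\hb$ can be taken to preserve $\cg$:
$$
\hb=U(w)\diag(a,b),\qquad U(w)=\left[\begin{smallmatrix}I&0\\ w&I\end{smallmatrix}\right].
$$
With the Ricci operator evaluated at $\mb$, the equations are
\begin{equation}\label{abw}
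\begin{gathered}
a'=(I-\Ric_{11})a,\qquad b'=(I-\Ric_{22})b,\\
w'=-2\Ric_{21}+w\Ric_{11}-\Ric_{22}w .
\end{gathered}
\end{equation}
By Lemma \ref{sub}, $w\to0$ and $\Ric_{\mb}\to\diag(I,0)$. Hence $|b^{\pm1}|=e^{\pm s+o(s)}$. By Lemma \ref{cpt}, there are maps $b_0(s)$ commuting with $\Ad(L)$ such that $(a,bb_0^{-1})$ stays in a compact subset of $\Gl^\kg(\pg_1)\times\Gl^\kg(\cg)$.

Let $\gamma_0$ be the unimodular bracket of $\lgo\ltimes\cg$ obtained from $\mu_0$ by making $\cg$ abelian, and put $\gamma=\diag(a,b)\cdot\gamma_0$. Each $\diag(I,b_0)$ is an automorphism of $\gamma_0$, so $\gamma$ stays in a compact subset of the orbit of $\gamma_0$, which lies in $\hca_{q,n}$. We have
$$
|\mb-U(w)\cdot\gamma|\le C|b||b^{-1}|^2=O(e^{-s/2}).
$$
As $\diag(0,I)$ is a symmetric derivation of $\gamma$, the operator $\Ric_\gamma$ is block diagonal and $\gamma'\to0$.

We claim that $w$ decays exponentially. Write $2\Ric_{21}(U(w)\cdot\gamma)=\mathcal L_\gamma w+O(|w|^2)$, with $\mathcal L_\gamma$ linear. By \eqref{abw},
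$$
w'=(I-\mathcal L_\gamma)w+o(|w|)+O(e^{-s/2}).
$$
Let $\gamma_\infty$ be a limit point of $\gamma$. Its Ricci operator $\diag(I,0)$ is parallel, so its metric is a product $g_E+|dx|^2$ on $E\times\cg$, where $E$ is the universal cover of $L/K$ and $\Ric_E=I$. The bracket $U(w)\cdot\gamma_\infty$ represents the metric $g_E+|dx+\omega|^2$, where $\omega$ is the equivariant $\cg$-valued $1$-form on $E$ with value $w$ at the origin. The mixed Ricci curvature of this metric is $\unm d^*d\omega$ \cite[Chapter 9]{Be}. So $\mathcal L_{\gamma_\infty}$ is the restriction of $d^*d$ to equivariant forms, and is symmetric.

For a coclosed $1$-form $\omega$ on $E$, Bochner's formula gives $\int|d\omega|^2-2\int|\omega|^2=\unm\int|L_{\omega^\sharp}g_E|^2\ge0$. Thus the eigenvalues of $\mathcal L_{\gamma_\infty}$ lie in $\{0\}\cup[2,\infty)$. The operator $A=\sym(I-\mathcal L_\gamma)$ therefore satisfies $A-(I-\mathcal L_\gamma)\to0$, $A'\to0$, and $|Aw|\ge\unm|w|$ for large $s$. It follows that
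$$
\la Aw,w\ra'\ge\unc|w|^2-Ce^{-s},\qquad\text{and so}\qquad \int_s^\infty|w|^2\le C\big(|w(s)|^2+e^{-s}\big).
$$
This differential inequality forces the integral to decay exponentially. Since $|(|w|^2)'|\le C(|w|^2+e^{-s})$, the claim follows. Consequently $\mb-\gamma$ and $K$ are $\err$, and $k$ converges.

Finally, let $m=\Ric_\gamma-\diag(I,0)$ and $\Phi(a,b)=-S(\gamma)+2\log|\det a|$. By \eqref{S}, the gradient of the analytic function $\Phi$ for the right-invariant metric is $-2m$, and $m\perp\diag(0,I)$. So \eqref{abw} gives $\Phi'=2|m|^2+\err$. Both $\Phi$ and $m$ are unchanged when $b$ is replaced by $bb_0^{-1}$. Hence $\Phi$ is bounded and converges to some $\Phi_\infty$, and $|\Phi-\Phi_\infty|^\alpha\le C|m|$ for large $s$. By Lemma \ref{loj}, $|m|$ is integrable.

Thus $a$ and $\gamma$ converge, and so does $\mu=k\cdot\mb$. The limit has the required form. Since $h^{-1}=\diag(a^{-1},b^{-1})U(-w)k^{-1}$ also converges, \eqref{theta} gives the result for every other complement.
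\end{proof}

\section{Immortal solutions}\label{imm}

Assume now that $\nu(t)$ is nonflat and $T=\infty$. Let $\rg$ and $\ngo$ be the radical and the nilradical of $(\ggo,\mu_0)$. The algebra $\ug=\ggo/\ngo$ is reductive, with center $\zg=\rg/\ngo$. As $\kg\cap\ngo=0$, we also regard $\kg$ as a subalgebra of $\ug$. For $Y\in\zg$, let $Q(Y)$ be the sum of the squared moduli of the eigenvalues of $\ad Y$ on $\ngo$. These eigenvalues are complex linear functions of $Y$, the \emph{roots}, and $Q$ is positive definite.

\begin{definition}\label{real}
The pair $(\ggo,\kg)$ is of \emph{real type} if
\begin{itemize}
\item[(r1)] $\kg$ projects onto a maximal compactly embedded subalgebra of $\ggo/\rg$, and
\item[(r2)] every $Y\in\rg$ such that $\ad Y$ has purely imaginary spectrum lies in $\kg+\ngo$.
\end{itemize}
\end{definition}

For solvable Lie groups this is the notion used in \cite{BL19}.

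\subsection{The stratum of the nilradical}\label{strat}
We need the following facts from geometric invariant theory.

\begin{theorem}\cite{L10,BL20}\label{git}
Let $\ngo$ be a nilpotent Lie algebra with an inner product. There is a positive definite operator $D$, with $\tr D=\tr D^2$ and eigenspaces $\ngo_w$, such that:
\begin{itemize}
\item[(i)] the bracket of $\ngo$ is a sum of eigenvectors of $\pi(D)$ with nonnegative eigenvalues, and all derivations preserve the flag $\{\bigoplus_{w'\ge w}\ngo_{w'}\}$;
\item[(ii)] if $h$ preserves this flag and has diagonal blocks $h_w$, then $\prod|\det h_w|^{1-w}$ is bounded away from zero as long as $h\cdot[\cdot,\cdot]_\ngo$ stays bounded.
\end{itemize}
\end{theorem}

Here $D=I$ if $\ngo$ is abelian. Otherwise $D=I+\beta/|\beta|^2$, where $\beta$ is the stratum label, and (ii) is the semistability which defines the stratum (see also \cite{BL18} and \cite[Section 3]{BL19}).

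Assume that $\ngo\subset\pg$. Write $\pg=\pg_0\oplus\ngo$ orthogonally and extend $D$ by zero on $\pg_0$. By (i), $D$ commutes with $\ad\kg$. We have $\sigma:=\tr(I-D)=|I-D|^2>0$, as $\mu_0$ is not flat. Let $\mathcal P\subset\Gl^\kg(\pg)$ be the group preserving the flag of $D$, and set
$$
v(h)=\prod_{w\ge0}|\det h_w|^{1-w},\qquad h\in\mathcal P .
$$
Any $\mb\in\mathcal P\cdot\mu_0$ splits as $\gamma+\mb_+$, where $\pi(D)\gamma=0$ and $\mb_+$ has positive $\pi(D)$-weights. The part $\gamma$ is the bracket of a semidirect product $(\kg\oplus\pg_0)\ltimes\ngo$. Since $B$ vanishes on $\ngo$,
\begin{equation}\label{eta}
\eta:=\la\Ric^*_{\mb},D\ra=\unc\la\pi(D)\mb_+,\mb_+\ra\ge C^{-1}|\mb_+|^2 .
\end{equation}
Decompose a symmetric map as $A=A^-+A^0+A^+$ according to the sign of the $\ad D$-weights. Following \cite{BL18}, we take $K=(\Ric^*)^+-(\Ric^*)^-$ in \eqref{mod}. Then $\hb\in\mathcal P$ and
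\begin{equation}\label{v}
(\log v)'=-\la\Ric^*_{\mb}+rI,I-D\ra .
\end{equation}

\begin{lemma}\label{vol}
Let $h\in\mathcal P$ run through a sequence for which $h\cdot\mu_0$ is bounded. Then $C^{-1}\le|\det h_0|\le Cv(h)$.

Suppose in addition that $v(h)$ is bounded and $h\cdot\mu_0\to\lambda$, and let $\ug_\lambda=(\ggo,\lambda)/\ngo$. Then the maps induced by $h$ on $\zg$ subconverge to an isomorphism $\iota$ onto the center of $\ug_\lambda$, and the Killing forms of $\ug$ and $\ug_\lambda$ have the same index.
\end{lemma}

\begin{proof}
The upper bound is Theorem \ref{git}, (ii). Identify $\ug$ with $\kg\oplus\pg_0$, on which $h$ induces $\hat h=\diag(I,h_0)$. Then $|\det h_0|=d_1d_2$, where $d_1$ is the Jacobian of $\hat h|_\zg$ and $d_2$ is that of the induced map $\ug/\zg\to\ug/\hat h\zg$. The eigenvalues of $\ad(\hat hY)$ for $h\cdot\mu_0$ are at most $C|\hat hY|$. So $Q(Y)\le C|\hat hY|^2$ on $\zg$, and $d_1\ge C^{-1}$. The Killing form of $\hat h\cdot\ug$ is bounded, and the product of its nonzero eigenvalues is a fixed multiple of $d_2^{-2}$. Hence $d_2\ge C^{-1}$.

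If $v(h)$ is bounded, then so are $d_1$ and $d_2$. Thus $\hat h|_\zg$ subconverges to an injective map $\iota$ with central image, and the nonzero eigenvalues of the Killing forms stay away from zero. In the limit the kernel is exactly $\iota\zg$ and the index is unchanged.
\end{proof}

\subsection{Nonflat limits force real type}
We first look at the possible limits.

\begin{lemma}\label{fix}
Let $\lambda$ be a limit of brackets in $\mathcal P\cdot\mu_0$ with $\pi(D)\lambda=0$ and $\Ric^*_\lambda=D-I$.
\begin{itemize}
\item[(i)] If $X\in\pg_0$ commutes with $\kg$ and $\ad_\pg X$ is skew-symmetric, then $X=0$.
\item[(ii)] $\lambda\in\hca_{q,n}$.
\item[(iii)] If $\pg$ is canonical for $\lambda$, then $\kg$ contains a maximal compactly embedded subalgebra of some Levi factor of $(\ggo,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{XX}, since $\Ric^*_\lambda=-I$ on $\pg_0$.

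Write $G_\lambda=U\ltimes N$, where $U$ has Lie algebra $\kg\oplus\pg_0$. The closure of $K_\lambda$ lies in $U$ and preserves $\kg$, $\pg$ and the inner product. If $K_\lambda$ were not closed, the Lie algebra of its closure would contain a nonzero $X\in\pg_0$, with $[\kg,X]\subset\kg\cap\pg=0$. This contradicts (i) and proves (ii).

For (iii), we have $\Ric_\lambda=-I+\sym(D-\ad H)$, where $D$ and $\ad H$ are commuting derivations. So $(G_\lambda/K_\lambda,g)$ is an expanding soliton. Its Ricci flow is $g(t)=(1+2t)\varphi_t^*g$, where $\varphi_t$ is induced by the automorphism $e^{-s(D-\ad H)}$ and $s=\unm\log(1+2t)$ (see \cite[Section 4]{LL}). By \cite{BL23}, every homogeneous expanding Ricci soliton is isometric to a solvsoliton. By \cite{L11b}, the latter may be taken to be a left-invariant metric on a simply connected completely solvable group $\Sigma$.

Let $G_1\subset U$ be a Levi subgroup, and let $\mathcal I$ be the identity component of the isometry group. We claim that the image of $G_1$ in $\mathcal I$ has finite center. Connected semisimple linear groups have finite center, so it suffices to show that any $x\in G_1$ whose image is central in $\mathcal I$ acts trivially. Such an $x$ lies in $U$ and is central in $G_\lambda$, so it is fixed by the above automorphisms. Hence
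$$
d_{g(t)}(o,xo)=(1+2t)^{1/2}d_g(o,xo).
$$
On the other hand, $x$ commutes with the left translations of $\Sigma$, so it is the right translation by some $y$. As it is an isometry, $\Ad(y)$ is orthogonal, and hence trivial by complete solvability. Thus $y=\exp Y$ with $Y$ central. The Ricci flow with bounded curvature is unique \cite{CZ}, so $g(t)$ is left-invariant on $\Sigma$. Since $\la\Ric Y,Y\ra\ge0$ for all left-invariant metrics, the length of $Y$ does not increase and $d_{g(t)}(o,xo)$ is bounded. Therefore $xo=o$, and $x$ acts trivially.

By the claim, a maximal compactly embedded subalgebra of the Lie algebra of $G_1$ generates a compact subgroup of $\mathcal I$. The manifold is contractible, so its isotropy groups are the maximal compact subgroups of $\mathcal I$, and this subgroup has a fixed point. Conjugating in $G_\lambda$, we obtain (iii).
\end{proof}

\begin{proposition}\label{nec}
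For any reductive complement, if $c_j\cdot\nu(t_j)$ converges to a nonflat bracket for some $c_j>0$ and $t_j\to\infty$, then $(\ggo,\kg)$ is of real type.
\end{proposition}

\begin{proof}
By Section \ref{change} we may assume that $\pg$ is canonical. After passing to a subsequence, $c_j\cdot\mb(t_j)\to\lambda$ with $\lambda$ nonflat, where $\mb$ is the flow of Section \ref{strat} with $r=0$. By \eqref{S}, $S'=-2|\Ric^*|^2\le-\frac2nS^2$. Since the solution is immortal and $\Ric^*\ne0$, it follows that $S>0$. The rescaled solutions converge, on a short time interval, to the solution starting at $\lambda$. The latter therefore has $S\geq0$ and $S'(0)<0$, so $S(\lambda)>0$.

Consider the scale-invariant Lyapunov function $F=v^{2/\sigma}S$ of \cite{BL18}, and let $m=\Ric^*-\frac S\sigma(D-I)$. We have $\tr m=0$ and $\la m,D\ra=\eta$. Hence $|\Ric^*|^2=|m|^2+2S\eta/\sigma+S^2/\sigma$, while $(\log v)'=S+\eta$ by \eqref{v}. This gives
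$$
(\log F)'=-2\eta/\sigma-2|m|^2/S .
$$
By Lemma \ref{vol}, $F(t_j)\ge C^{-1}$, so $F$ decreases to a positive limit. It follows that $\eta$ and $m$ vanish on the solution starting at $\lambda$, and that $v$ is bounded along the rescaled sequence. After one more rescaling, $\pi(D)\lambda=0$ and $\Ric^*_\lambda=D-I$. So Lemma \ref{fix} and the second part of Lemma \ref{vol} apply.

The Killing forms of $\ug$ and $\ug_\lambda$ have the same index and the same restriction to $\kg$, which is negative semidefinite. By Lemma \ref{fix}, (iii), the rank of this restriction equals the index. The projection of $\kg$ to $\ggo/\rg$ is thus a compactly embedded subalgebra of the largest possible dimension. This proves (r1).

Let $Y\in\zg$ have purely imaginary roots, and write $\iota Y=Z+X\in\kg\oplus\pg_0$. The derivation $E=\ad_\lambda(\iota Y)$ vanishes on $\kg\oplus\pg_0$, commutes with $D$, and has purely imaginary spectrum. Since $M_\lambda=D-I$ on $\ngo$, formula \eqref{der} with $A=E^t$ gives $\pi(E^t)\lambda_\pg=0$. So $E^t$ commutes with $\ad X|_\ngo$. It also commutes with the skew-symmetric map $\ad Z$, because $E$ does. Thus $E$ is normal, and hence skew-symmetric.

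Now $[\kg,X]=-[\kg,Z]\subset\kg\cap\pg=0$, so $X=0$ by Lemma \ref{fix}, (i). The action of $Z$ on $\kg\oplus\pg_0$ is the same in $\ug$ and in $\ug_\lambda$. Hence $Z\in\zg$ and $\iota Z=Z=\iota Y$. We conclude that $Y=Z\in\kg$, which proves (r2).
\end{proof}

\subsection{Convergence in the real type case}
Assume that $(\ggo,\kg)$ is of real type, and write $\ug=\sg\oplus\zg$ with $\sg$ semisimple. The two components of any $Z\in\kg$ commute, and both $Z$ and its $\sg$-component act on the composition factors of $\ngo$ with imaginary eigenvalues. So the $\zg$-component has imaginary roots, and it lies in $\kg$ by (r2). By (r1), $\kg=\kg_\sg\oplus(\kg\cap\zg)$ for a Cartan decomposition $\sg=\kg_\sg\oplus\pg_\sg$.

Choose a complement $\ag$ of $\kg\cap\zg$ in $\zg$. Until the last step of the proof we take $\pg$ to be the preimage of $\pg_\sg\oplus\ag$ in $\ggo$, and identify $\pg_0$ with $\pg_\sg\oplus\ag$. As $\ag$ is the trivial $\kg$-isotypical component of $\pg_0$, this sum is orthogonal and preserved by all equivariant maps. Moreover $H\in\ag$, so $\ad H$ preserves $\pg$.

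The Killing form of $\mu_0$ is positive definite on $\pg_\sg$. On $\ag$ it equals $2Q_{\rm re}-Q$, where $Q_{\rm re}$ is the sum of the squared real parts of the roots. By (r2), $Q_{\rm re}$ is positive definite on $\ag$. So there is $\kappa\in(0,\unm]$ such that for all brackets $h\cdot\mu_0$, $h\in\mathcal P$,
\begin{equation}\label{kappa}
\la BY,Y\ra\ge(2\kappa-1)Q_h(Y),\qquad |\rho(Y)|^2\ge Q_h(Y),\qquad Y\in\ag,
\end{equation}
where $Q_h=Q\circ h_0^{-1}$ and $\rho(Y)=\ad Y|_\ngo$.

Let $\mb(s)=\hb\cdot\mu_0=\gamma+\mb_+$ be the flow of Section \ref{strat} with $r=1$, and put $\bar m=\Ric^*_{\mb}+I-D$.

\begin{lemma}\label{bdd}
The curves $\mb$, $\hb_0$ and $\hb_0^{-1}$ are bounded, $\bar m\to0$, and $\mb_+=\err$.
\end{lemma}

\begin{proof}
We have $S'=-2|\Ric^*|^2+2S\le-\frac2nS^2+2S$, so $S$ is bounded above. By \eqref{S} and \eqref{kappa},
$$
S\ge\tfrac\kappa2|\mb_\pg|^2+\unm\tr B|_{\pg_\sg}.
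$$
This bounds $\mb_\pg$ and $\hb_0^{-1}|_{\pg_\sg}$. Then \eqref{kappa} bounds $\hb_0^{-1}|_\ag$. Since $\mb_\kg$ vanishes when an argument lies in $\ngo$, it is bounded as well.

By \eqref{S} and \eqref{v}, the function $\Phi=-S-2\log v$ satisfies $\Phi'=2|\bar m|^2+2\eta$. It is bounded above by Lemma \ref{vol}. So $|\bar m|^2+\eta$ is integrable, and being Lipschitz it tends to zero. Also $v$ is bounded, hence so are $\det\hb_0$ and $\hb_0$.

The flow is $\mb'=-\pi(D+\bar m^0+2\bar m^+)\mb$. Since $\bar m^+=M^+$, we have $\la\pi(\bar m^+)\mb,\mb_+\ra=\la\pi(\bar m^+)\mb_\pg,\mb_\pg\ra=4|\bar m^+|^2$. Therefore
$$
\unm(|\mb_+|^2)'=-\la\pi(D+\bar m^0)\mb_+,\mb_+\ra-8|\bar m^+|^2\le-\delta|\mb_+|^2
$$
for large $s$.
\end{proof}

From now on $\rho$, $M$ and $B$ refer to $\gamma$. The map $m=\Ric^*_\gamma+I-D=\diag(m_0,m_\ngo)$ commutes with $D$ and differs from $\bar m$ by $\err$. We have
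\begin{equation}\label{gam}
\gamma'=-\pi(m)\gamma+\err .
\end{equation}
For $Y\in\ag$, the derivation $\ad_\gamma Y$ is $\rho(Y)$ extended by zero, and the maps $\rho(Y)$ commute with each other. Let $E_H=\ad_\gamma H$ and set
$$
y=|\pi(E_H^t)\gamma|,\qquad z=|\pi(m)\gamma_\pg|+|m_0| .
$$

\begin{lemma}\label{hen}
For fixed $Y\in\ag$, every limit point of $E(s)=\rho(\hb_0Y)$ is a normal operator. Moreover, $\int_s^{2s}y\le C$.
\end{lemma}

\begin{proof}
We have $E'=-[m_\ngo,E]+\err$. By \eqref{der}, the quantity $\Delta=|E|^2-Q(Y)\ge0$ satisfies
$$
\Delta'=-2\la M,[E,E^t]\ra+\err=-\unm|\pi(E^t)\gamma|^2+\err .
$$
Evaluating $\pi(E^t)\gamma$ on $\hb_0Y$ gives $|[E^t,E]|\le C|\pi(E^t)\gamma|$. Henrici's inequality \cite{H} states that $|E|^2-\sum|\lambda_i(E)|^2\le C|[E^t,E]|$ for every matrix $E$ of a given size, where the $\lambda_i(E)$ are its eigenvalues. Hence $\Delta'\le-C^{-1}\Delta^2+Ce^{-\delta s}$, and so $\Delta=O(1/s)$.

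This proves the first assertion, and also that $\int_s^\infty|\pi(E^t)\gamma|^2=O(1/s)$. As $Y$ runs through a basis of $\ag$, the map $E_H$ is a linear combination of the corresponding $E$ with bounded coefficients. The second assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{conv}
We have $\int_s^\infty z=O(s^{-\epsilon})$ and $|\mb(s)-\lambda|=O(s^{-\epsilon})$, for some $\lambda\in\hca_{q,n}$ with $\Ric^*_\lambda=D-I$.
\end{lemma}

\begin{proof}
Consider the polynomial $f=|m|^2$ on $\operatorname{Ker}\pi(D)\subset W$. On this space $B$ is supported on $\pg_0$, so
$$
df(\xi)=\la\pi(m)\gamma_\pg,\xi_\pg\ra-\la m_0,dB(\xi)\ra .
$$
Thus $|\nabla f|\le Cz$, and by \eqref{gam},
\begin{equation}\label{fp}
f'=-|\pi(m)\gamma_\pg|^2-2\la B,m_0^2\ra+\err .
\end{equation}
The form $B$ may be indefinite on $\ag$, and we must absorb its negative part into the first term.

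Let $P_\alpha$ be the projections of $\ngo\otimes\mathbb C$ onto the joint generalized eigenspaces of $\rho(\ag)$, indexed by the roots $\alpha$ of $\gamma$. They are fixed polynomials in $E(s)$ for a generic $Y$. By Lemma \ref{hen}, their limit points are mutually orthogonal projections. For $Y'\in\ag$, the operator $\Gamma=\sum\overline{\alpha(Y')}P_\alpha$ commutes with $\rho(\ag)$ and satisfies $|\Gamma|^2\le(1+o(1))Q_{\hb}(Y')$, uniformly in $Y'$. For any $Y''\in\ag$ we have $\tr\Gamma\big(\rho(Y')-[m_\ngo,\rho(Y'')]\big)=Q_{\hb}(Y')$. Hence
$$
|\rho(Y')-[m_\ngo,\rho(Y'')]|^2\ge(1-o(1))Q_{\hb}(Y').
$$
On the other hand,
\begin{equation}\label{comm}
\pi(m)\gamma(Y'',\cdot)|_\ngo=[m_\ngo,\rho(Y'')]-\rho(m_0Y'').
\end{equation}
For an orthonormal basis $\{Y_i\}$ of $\ag$, we deduce that $|\pi(m)\gamma_\pg|^2\ge(2-o(1))\sum Q_{\hb}(m_0Y_i)$. Combining this with \eqref{kappa} and the bounds on $\hb_0^{\pm1}$, we obtain for large $s$
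\begin{align*}
|\pi(m)\gamma_\pg|^2+2\la B,m_0^2\ra
&\ge\kappa|\pi(m)\gamma_\pg|^2+(2\kappa-o(1))\sum Q_{\hb}(m_0Y_i)+C^{-1}\big|m_0|_{\pg_\sg}\big|^2\\
&\ge C^{-1}z^2 .
\end{align*}
By \eqref{fp} and the {\L}ojasiewicz inequality, Lemma \ref{loj} applies to $f$ and $z$. Since $|\gamma'|\le Cz+\err$, the convergence follows. The limit lies in $\hca_{q,n}$ by Lemma \ref{fix}, (ii).
\end{proof}

It remains to undo the change of frame. The orthogonal maps $k(s)$ need not converge, and we do not claim that $\mu(s)$ has finite length. We show instead that its projection to the orthogonal orbit of $\lambda$ has finite length.

\begin{proposition}\label{suf}
If $(\ggo,\kg)$ is of real type and $\ngo\subset\pg$, then $\mu(s)$ converges to a nonflat algebraic soliton in $\hca_{q,n}$.
\end{proposition}

\begin{proof}
We begin with the complement chosen above. Here $\mu=k\cdot\mb$, and by \eqref{ric} and \eqref{BF},
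$$
\xi:=k^{-1}\cdot\mu'=-\pi(m)\gamma+\unm\pi(E_H^t)\gamma+\err .
$$
So $|\xi|\le C(z+y+e^{-\delta s})$. Let $A$ be skew-symmetric with $|A|\le1$. By \eqref{der}, and since $\pi(E_H^t)\gamma_\kg=0$,
$$
\la\pi(E_H^t)\gamma,\pi(A)\gamma\ra=4\tr\big([M,E_H]A\big).
$$
Now $[M,E_H]=[m_\ngo,\rho(H)]$, which is $O(z)$ by \eqref{comm}. Therefore
\begin{equation}\label{tan}
|\la\xi,\pi(A)\gamma\ra|\le C(z+e^{-\delta s}).
\end{equation}

Let $\Pi$ be the nearest point projection onto the compact manifold $\Or^\kg(\pg)\cdot\lambda$. It is equivariant and smooth near this manifold, and $d\Pi_\mu$ vanishes on the normal space at $\Pi\mu$. Since $|\Pi\mb-\gamma|=O(s^{-\epsilon})$, we get from \eqref{tan}
$$
|(\Pi\mu)'|\le C\max_{A}|\la\xi,\pi(A)\Pi\mb\ra|\le C\big(z+e^{-\delta s}+s^{-\epsilon}y\big).
$$
The first term is integrable by Lemma \ref{conv}. The last one is integrable by Lemma \ref{hen}, summing over dyadic intervals. So $\Pi\mu$ converges, and hence so does $\mu$. The limit has $S=\sigma>0$, so it is nonflat.

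Any other complement containing $\ngo$ is given by \eqref{theta} with $\theta|_\ngo=0$. Then $\theta(s)$ vanishes on the nilradical $k\ngo$ of $\mu(s)$. The projection of $\Ric_{\mb}+I$ to $\pg_0$ is $m_0+\err$, because $D$ and $\sym(E_H)$ take values in $\ngo$. Thus $|\theta'|\le C(z+e^{-\delta s})|\theta|$, and $\theta(s)$ converges.
\end{proof}

We can now put the two sections together.

\begin{theorem}\label{main}
Let $\nu(t)\in\hca_{q,n}$, $t\in[0,T)$, be a nonflat maximal solution to the unnormalized bracket flow, with scalar curvature $R(t)$. If $T=\infty$, assume that $\pg$ contains the nilradical.
\begin{itemize}
\item[(i)] If $T<\infty$ or $(\ggo,\kg)$ is of real type, then $|R|^{-1/2}\cdot\nu(t)$ converges, as $t\to T$, to a nonflat algebraic soliton $\lambda\in\hca_{q,n}$. Every nonflat limit of a sequence $c_j\cdot\nu(t_j)$, $t_j\to T$, is a rescaling of $\lambda$.
\item[(ii)] Otherwise $|R|^{-1/2}\cdot\nu(t)$ diverges to infinity, and every limit of a sequence $c_j\cdot\nu(t_j)$, $t_j\to T$, is flat.
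\end{itemize}
\end{theorem}

\begin{proof}
In case (i), $\mu(s)$ converges by Theorem \ref{finite} or Proposition \ref{suf}. The scalar curvature of the limit is $d>0$ or $-\sigma-|H|^2<0$, respectively, which gives the first assertion. If $c_j'\cdot\mu(s_j)$ converges to a nonflat bracket, then comparing $|\Ric|$ shows that $c_j'$ has a positive limit, which gives the second.

In case (ii), $R=-S-|H|^2<0$, and any limit point of $|R|^{-1/2}\cdot\nu$ would have scalar curvature $-1$. Both assertions follow from Proposition \ref{nec}.
\end{proof}

\section{Chaotic solutions}\label{ex}

Our examples are modifications, in the sense of \cite{GW}, of solvmanifolds with an abelian normal subgroup. Let $\{H_i\}$ be an orthonormal basis of an abelian algebra $\ag$, acting on a Euclidean space $V$ by commuting maps $A_i$. Let $J\ne0$ be skew-symmetric and commute with every $A_i$, and let $\theta\in V^*$ satisfy $\theta J=0$. On $\kg=\RR Z$ and $\pg=\ag\oplus V$, define the nonzero brackets by
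\begin{equation}\label{fam}
[Z,x]=Jx,\qquad [H_i,x]=A_ix-\theta(A_ix)Z,\qquad [x,x']=\theta(x)Jx'-\theta(x')Jx,
\end{equation}
for $x,x'\in V$. This is the algebra $(\ag\oplus\RR Z)\ltimes V$, with $V$ replaced in the reductive complement by $\{x+\theta(x)Z\}$. It defines a point of $\hca_{1,n}$. If $\theta A_i=0$ for all $i$, then $\pg$ is a simply transitive subalgebra, and by omitting $Z$ we get a point of $\hca_{0,n}$.

In both cases the metric is that of the solvmanifold $\ag\ltimes V$. So $\Ric$ preserves $\ag$ and $V$, with
$$
\la\Ric H_i,H_j\ra=-\tr(\sym A_i\,\sym A_j),\qquad \Ric_V=\unm\sum[A_i,A_i^t]-\sum(\tr A_i)\sym A_i .
$$
While $\Ric|_\ag$ is diagonal, the unnormalized flow keeps $J$ fixed and reads
\begin{equation}\label{famflow}
A_i'=-|\sym A_i|^2A_i-[\Ric_V,A_i],\qquad \theta'=\theta\Ric_V .
\end{equation}

In all the examples, $V$ contains a fixed plane with an orthonormal basis $\{X,Y\}$ which makes an angle $\varphi(t)$ with its initial position. We take $\theta=b\la X,\cdot\ra$ with $b>0$, and let $J$ rotate a plane orthogonal to $X$ and $Y$. The map $A_1$ is a diagonal matrix plus $\varepsilon N$, where $N=\la X,\cdot\ra Y$ and $\varepsilon>0$. It is the only $A_i$ with nonzero trace $\tau$, and $N$ commutes with every $A_i$. In the moving basis, $\Ric_V$ will be a diagonal matrix plus
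$$
-\tau\varepsilon\sym N=-\tau\varepsilon N+\unm\tau\varepsilon(N-N^t).
$$
The first term has no effect in \eqref{famflow}, and the second one turns the plane. Thus the form of the data is preserved, the coefficients evolve by the diagonal part of $\Ric_V$, and
\begin{equation}\label{phi}
\varphi'=-\unm\tau\varepsilon .
\end{equation}

\subsection{Examples of chaos for normalized flows}
Let $\dim\ag=1$ and $A_1=aP+\varepsilon N$, with $a>0$. Here $P$ has rank $\ell$, and it is either the projection onto $\{X,Y\}^\perp$ or the identity. We set $\chi=0$ in the first case and $\chi=1$ in the second. Then \eqref{famflow} becomes
$$
a'=-(\ell a^2+\unm\varepsilon^2)a,\qquad \varepsilon'=-(\ell a^2+\tfrac32\varepsilon^2)\varepsilon,\qquad b'=-(\chi\ell a^2+\unm\varepsilon^2)b .
$$
For $u=\varepsilon/a$ we obtain
$$
(u^{-2})'=2a^2,\qquad (a^{-2})'=2\ell+u^2,\qquad \varphi'=-\tfrac\ell2(u^{-1})' .
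$$
Hence $a^{-2}$ is comparable to $t$ and $u^{-2}$ to $\log t$. Substituting back gives $a^{-2}=2\ell t(1+O(1/\log t))$ and $u^{-2}=\ell^{-1}\log t+O(\log\log t)$. Therefore
\begin{equation}\label{angle}
\varphi(t)=\text{const}-\unm\sqrt{\ell\log t}+o(1).
\end{equation}

\begin{theorem}\label{circle}
\begin{itemize}
\item[(i)] There is a solution in $\hca_{0,5}$, normalized by the bracket norm, whose $\omega$-limit set is a circle of flat brackets.
\item[(ii)] There is a solution in $\hca_{1,5}$, normalized by scalar curvature, whose $\omega$-limit set is a circle of brackets isometric to real hyperbolic space.
\item[(iii)] For every $k\geq1$ there is a solution in some $\hca_{k,n}$, normalized by scalar curvature, whose $\omega$-limit set is a $k$-dimensional torus of nonflat Einstein brackets.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), take $\dim V=4$ and $\chi=0$. Then $\theta A_1=0$, so we can omit $Z$. As $b'/b=u'/2u$, the coefficient $b$ is comparable to $(\log t)^{-1/4}$, and $a,\varepsilon=o(b)$. The limit points of $\nu/|\nu|$ are therefore the brackets \eqref{fam} of norm one with $A_1=0$, which are flat. By \eqref{angle}, every angle occurs, and different angles give different brackets.

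For (ii), take $\dim V=\ell=4$ and $\chi=1$. Now $b/a$ is constant and $\varepsilon/a\to0$. The limit points of $(1+2t)^{1/2}\cdot\nu$ have $A_1=\ell^{-1/2}I$, a fixed $b>0$, and arbitrary angle. They are hyperbolic spaces with $\Ric=-I$. The scalar curvature normalization differs from this one by a convergent factor.

For (iii), take the product of $k$ such solutions, where the dimensions $\ell$ are distinct primes larger than $3$. Their square roots are rationally independent. By \eqref{angle} and Kronecker's theorem, the $k$ angles accumulate on the whole torus.
\end{proof}

\subsection{Example of chaos for the unnormalized flow}
In Theorem \ref{circle}, (i), the unnormalized solution tends to zero. To prevent this we need $\int\varepsilon^2<\infty$, while still having $\int\tau\varepsilon=\infty$. We achieve it by adding a Jordan block which makes $\varepsilon$ decay slightly faster.

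\begin{theorem}
There is an unnormalized bracket flow solution in $\hca_{0,10}$ whose $\omega$-limit set is a circle of flat brackets.
\end{theorem}

\begin{proof}
Let $\dim\ag=2$, and let $V$ have orthonormal basis $\{X,Y,W_1,W_2,W_3,e_1,e_2,e_3\}$, with $J$ rotating the plane of $e_1,e_2$. On the span of the $e_i$, put $A_1=a_1I$ and $A_2=a_2\diag(1,1,-2)$. The only other nonzero values are
$$
A_1X=\varepsilon Y,\qquad A_2W_1=\delta_1W_2,\qquad A_2W_2=\delta_2W_3,\qquad A_2W_3=\delta_3Y .
$$
These maps commute, $\theta A_i=0$, and $\Ric|_\ag$ is diagonal. With $u=\varepsilon/a_1$ and $v_j=\delta_j/a_2$, the system \eqref{famflow}, \eqref{phi} is
\begin{gather*}
(a_1^{-2})'=6+u^2,\qquad (a_2^{-2})'=12+\textstyle\sum v_j^2,\qquad (\log b^2)'=-\varepsilon^2,\qquad \varphi'=-\tfrac32a_1^2u,\\
(\log u^2)'=-2\varepsilon^2-\delta_3^2,\qquad (\log v_1^2)'=-2\delta_1^2+\delta_2^2,\\
(\log v_2^2)'=\delta_1^2-2\delta_2^2+\delta_3^2,\qquad (\log v_3^2)'=\delta_2^2-2\delta_3^2-\varepsilon^2 .
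\end{gather*}
Start with $a_1=a_2=b=1$, $u=u_0\le1$ and $v_j^2=c_j$, where $(c_1,c_2,c_3)=(\frac32,2,\frac32)$. Let $p=\int_0^t\varepsilon^2$, $p_j=\int_0^t\delta_j^2$ and $\zeta=\int_0^ta_2^2$. Then
$$
\frac{dp_1}{d\zeta}=c_1e^{-2p_1+p_2},\qquad \frac{dp_2}{d\zeta}=c_2e^{p_1-2p_2+p_3},\qquad \frac{dp_3}{d\zeta}=c_3e^{p_2-2p_3-p}.
$$
The right-hand side of the $j$-th equation is nondecreasing in $p_i$ for $i\ne j$, so the comparison principle applies. As long as $p\le1$, the functions $c_j\log(1+\zeta/e)$ form a subsolution and the functions $c_j\log(1+\zeta)$ form a supersolution.

On this time interval, with constants independent of $u_0$, we therefore have $p_j=c_j\log(1+\zeta)+O(1)$. So each $v_j^2=dp_j/d\zeta$ is bounded, both $a_1^2$ and $a_2^2$ are comparable to $(1+t)^{-1}$, and $u^2=u_0^2e^{-2p-p_3}$ is comparable to $u_0^2(1+\zeta)^{-3/2}$. Thus
$$
p=\int a_1^2u^2\,dt\le Cu_0^2\int_0^\infty(1+\zeta)^{-3/2}d\zeta<1
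$$
if $u_0$ is small, and the estimates hold for all time.

It follows that $A_1,A_2\to0$, that $b=e^{-p/2}$ has a positive limit, and that $\zeta\to\infty$. Finally,
$$
|\varphi|\ge C^{-1}u_0\int_0^\zeta(1+x)^{-3/4}dx\longrightarrow\infty .
$$
The $\omega$-limit set is the circle of flat brackets \eqref{fam} with $A_1=A_2=0$ and $b=\lim b(t)$.
\end{proof}

\end{document}
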